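# A short proof that minimal interval exchanges with flips do not have full dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Skripchenko and Troubetzkoy proved that the minimal exchanges of $n$ intervals with flips form a set of Hausdorff dimension at least $n-2$ and less than $n-1$. We give a short elementary proof that uses neither Rauzy induction nor distortion estimates. It yields the explicit upper bound $n-1-(3n)^{-4n}$, even for the upper box dimension. It also proves Nogueira's theorem with a polynomial rate.

## 1. Introduction

Fix $n\ge2$, a permutation $\pi$ of $A=\{1,\dots,n\}$, and a nonempty set $F\subset A$. For $\lambda\in\mathbb R_{>0}^n$ put $|\lambda|=\sum_a\lambda_a$. Cut $(0,|\lambda|)$ in two ways into open intervals of lengths $\lambda_a$: the intervals $I_a$ come in the natural order, and the intervals $J_a$ in the order given by $\pi$. The *interval exchange with flips* $T=T_\lambda$ maps each $I_a$ isometrically onto $J_a$, reversing orientation exactly when $a\in F$.

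The parameter space is the open simplex $\Delta=\{\lambda\in\mathbb R^n_{>0}:|\lambda|=1\}$, of dimension $d=n-1$. We write $\operatorname{vol}$ for its normalized Lebesgue measure.

Orbits stop at endpoints of the intervals. As in [ST], we call $T$ *minimal* if every orbit that can be continued indefinitely, forwards or backwards, is dense. Let $MF_n$ be the set of minimal exchanges. It is a subset of finitely many copies of $\Delta$, one for each $(\pi,F)$. We use the convention $\dim_H\emptyset=0$.

**Theorem 1 (Skripchenko–Troubetzkoy).** For every $n\ge 2$,
$$n-2\le\dim_H MF_n<n-1.$$

Call $x$ a *flipped periodic point*, of period $q$, if $T^qx=x$ and $T^q$ reverses orientation near $x$. All nearby points are then periodic, so $T$ has no dense orbit. The upper bound in Theorem 1 therefore follows from the next theorem.

**Theorem 2.** Put $\delta=(26n^4)^{1-n}/\log(6n^3)$. For every $\pi$ and every nonempty $F$:

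1. The set of $\lambda\in\Delta$ with no flipped periodic point of period at most $N$ has volume at most $2N^{-\delta}$.
2. The set $Z$ of $\lambda\in\Delta$ with no flipped periodic point has upper box dimension at most $n-1-(3n)^{-4n}$.

### Previous work

Nogueira [No] proved that almost every exchange with flips has a periodic point. The proof of Theorem 1 in [ST] builds a uniformly expanding acceleration of Rauzy induction. It then proves distortion estimates and exponential tails following Avila–Gouëzel–Yoccoz [AGY], and applies a dimension bound of Avila–Delecroix [AD].

Fougeron [Fo2] gave another approach, which bounds the Hausdorff dimension of the parameters without a periodic subinterval and also covers linear involutions. It describes Rauzy induction as a simplicial system. The theory of these systems [Fo1] relies on distortion estimates and thermodynamic formalism.

### What is new

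The main contribution is the proof of the upper bound, which quotes no result about interval exchanges. To my knowledge, the explicit constants and the box dimension bound are also new.

The parameters with the same itineraries of length $N$ form a convex cell, which is the set of normalized positive flows on a graph with $O(N)$ edges. Adding a fixed flow of bounded mass and normalizing is a homothety of the cell into itself. Its image fills a fixed proportion of the cell, *whatever the shape of the cell*. This observation replaces the distortion estimates. Two such homotheties produce a flipped periodic point of period $O(N)$.

Several ingredients have known origins. Graphs of words, and lower bounds of order $1/N$ on cylinder lengths, appear in Boshernitzan's work on unique ergodicity [Bo1, Bo2]. Lemma 3 is a finite version of the description of interval exchange languages by an order condition (see [FHZ]), and is analogous to putting weights on a train track. That a sufficiently wide flipped interval forces a periodic point is the mechanism behind [No]. The lower bound uses the construction of [ST].

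## 2. Words

For a word $u=u_0\cdots u_{k-1}\in A^k$, put
$$I_u=I_u(\lambda)=\{x: T^ix\in I_{u_i}\text{ for }0\le i<k\}.$$
Call $u$ *odd* if the number of indices $i$ with $u_i\in F$ is odd, and *even* otherwise. By induction on $k$, the set $I_u$ is an open interval, possibly empty. On it $T^k$ is an isometry, which reverses orientation exactly when $u$ is odd.

Let $m_\lambda(u)$ be the length of $I_u$. We say that $u$ *occurs* if $m_\lambda(u)>0$, and write $L_k=L_k(\lambda)$ for the set of occurring words of length $k$. The intervals $I_u$, $u\in L_k$, tile $(0,|\lambda|)$ up to finitely many points. Moreover,
$$T I_{au}=J_a\cap I_u,\qquad \sum_a m_\lambda(au)=m_\lambda(u)=\sum_a m_\lambda(ua).\tag{1}$$

We need four simple facts.

**(a)** *We have $\#L_{k+1}\le\#L_k+n-1$. Hence $\#L_k\le nk$ for $k\ge1$.*

Indeed, the intervals $J_a\cap I_u$ are obtained by cutting the $I_u$ at no more than $n-1$ points in total.

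**(b)** *The left-to-right order of two nonempty intervals $I_u,I_v$, with $u,v\in A^k$, does not depend on $\lambda$.*

Write $u=wa\cdots$ and $v=wb\cdots$ with $a\ne b$. The order is that of $I_a,I_b$ if $w$ is even, and the opposite if $w$ is odd.

**(c)** *If $\lambda\in\Delta$ and $u$ has least period $p$, then $m_\lambda(u)\le1/p$.*

Here $j\ge1$ is a *period* of $u$ if $u_i=u_{i+j}$ whenever both letters exist. If $I_u$ meets $T^jI_u$, then $j$ is a period. Since $T$ is injective, the intervals $I_u,TI_u,\dots,T^{p-1}I_u$ are therefore disjoint.

**(d)** *If $w$ is odd of length $q$ and $ww$ occurs, then $T$ has a flipped periodic point of period $q$.*

For $x\in I_{ww}$, both $x$ and $T^qx$ lie in $I_w$. On this interval $T^q$ is a reflection, so it fixes their midpoint.

## 3. Cells and flows

An *$N$-cell* is a class of parameters $\lambda\in\Delta$ with the same set $L_N(\lambda)$. There are finitely many $N$-cells. Since $L_N$ determines $L_k$ for $k\le N$, the partition into $N$-cells gets finer as $N$ grows.

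Fix an $N$-cell $P$. Its *graph* has vertex set $L_{N-1}$ and edge set $L_N$. The edge $u_0\cdots u_{N-1}$ goes from $u_0\cdots u_{N-2}$ to $u_1\cdots u_{N-1}$.

A *flow* is a real function $f$ on the edges whose incoming and outgoing sums agree at every vertex. Define $\bar f\in\mathbb R^n$ by letting $\bar f_a$ be the sum of $f$ over the edges with first letter $a$. For $f\ge0$ put $|f|=\sum_e f(e)$. By (1), each $\lambda\in P$ gives a flow $m_\lambda$ that is positive on every edge and satisfies $\overline{m_\lambda}=\lambda$. The converse also holds.

**Lemma 3.** If $f$ is a positive flow and $\mu=\bar f$, then $L_N(\mu)=L_N$ and $m_\mu=f$ on $L_N$.

*Proof.* Fix $\lambda\in P$. Extend $f$ by zero to $A^N$, and to shorter words by $f(u)=\sum_af(ua)$. Then $f(u)>0$ exactly when $u$ occurs for $\lambda$. The flow condition gives $f(u)=\sum_af(au)$ for words of length $N-1$. Summing over last letters gives the same identity for shorter words.

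We show by induction that $m_\mu=f$ on $A^k$ for $1\le k\le N$. For $k=1$ this is the definition of $\mu$. Assume it holds for some $k<N$.

List the words $au\in L_{k+1}(\lambda)$ in the left-to-right order of the intervals $J_a(\lambda)\cap I_u(\lambda)$. Starting at $0$, lay open intervals $B_{au}$ of lengths $f(au)$ end to end in this order.

- The intervals with a given $a$ are consecutive and have total length $\mu_a$. These groups come in the order given by $\pi$. So the group of $a$ tiles $J_a(\mu)$.
- The intervals with a given $u$ are consecutive and have total length $f(u)=m_\mu(u)$. By (b), these groups come in the order of the $I_u(\mu)$. So the group of $u$ tiles $I_u(\mu)$.

Thus $J_a(\mu)\cap I_u(\mu)$ equals $B_{au}$ if $au\in L_{k+1}(\lambda)$, and is empty otherwise. By (1), $m_\mu(au)=f(au)$. ∎

For a flow $g\ge0$, define the homothety
$$H_g(\lambda)=\frac{\lambda+\bar g}{1+|g|}.$$
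Lemma 3 shows that $H_g(P)\subset P$. For $\lambda\in P$ we have
$$m_{H_g(\lambda)}=\frac{m_\lambda+g}{1+|g|}\ \text{ on }L_N,\qquad\text{and}\qquad \operatorname{vol}H_g(P)=\frac{\operatorname{vol}P}{(1+|g|)^{d}}.\tag{2}$$

A *cycle* is a directed closed path with no repeated vertex. We identify it with the flow equal to $1$ on its edges and $0$ elsewhere. By (a), a cycle has at most $nN$ edges. It is *odd* if the first letters of its edges spell an odd word.

Every nonnegative flow is a positive combination of linearly independent cycles, with integer coefficients if the flow is integral. To see this, repeatedly find a cycle in the support and subtract the largest multiple that keeps the flow nonnegative. Each cycle used has an edge that no later one has, which gives independence.

**Lemma 4.**

1. There is a flow $g$ with $g\ge1/(n^2N)$ on every edge and $|g|\le1$.
2. If $\operatorname{vol}P>0$, there is an odd cycle.

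*Proof.* (1) By Lemma 3, the linear map $f\mapsto\bar f$ is injective on the positive flows. These form a nonempty open subset of the space of flows, so that space has dimension at most $n$. The positive flow $m_\lambda$, for any $\lambda\in P$, therefore decomposes into at most $n$ cycles, and these cover all edges. Let $g$ be their sum divided by $n^2N$.

(2) By Lemma 3, the cone over $P$ is a linear image of the set of positive flows, so it is convex. Having positive volume, it contains arbitrarily large balls. Since $F\neq\emptyset$, it contains an integer vector $z$ with $\sum_{a\in F}z_a$ odd.

The map $T_z$ has integer breakpoints and branches $x\mapsto\pm x+\text{integer}$. Hence $m_z$ is an integral flow, and so a sum of cycles. The total weight of $m_z$ on edges with first letter in $F$ is $\sum_{a\in F}z_a$. At least one of these cycles is therefore odd. ∎

## 4. Two homotheties create a periodic point

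Let $S_N$ be the set of $\lambda\in\Delta$ for which no word $ww$ of length at most $N$, with $w$ odd, occurs. It is a union of $N$-cells and decreases with $N$. By (d), it contains every parameter with no flipped periodic point of period at most $N$. In particular $Z\subset S_N$.

Fix $N\ge1$ and put
$$M=3n^2N,\qquad \eta=\frac1{2n^2N}.$$
A vertex *branches* if it has at least two outgoing edges. Call an $M$-cell *good* if every branching vertex of its graph, viewed as a word, has least period greater than $N/2$.

**Lemma 5.** If $P\subset S_N$ is an $N$-cell, the good $M$-cells in $P$ have total volume at least $2^{-d}\operatorname{vol}P$.

*Proof.* Take $g$ from Lemma 4(1). By (2), it suffices to show that every $\mu\in H_g(P)$ lies in a good $M$-cell. Write $T=T_\mu$ and $m=m_\mu$. By (2), $m\ge\eta$ on $L_N$.

Suppose that a branching vertex $u\in L_{M-1}(\mu)$ has least period $q\le N/2$. Let $w$ be its prefix of length $q$. Then $u$ begins with $w^k$, where $k=\lfloor(M-1)/q\rfloor\ge2$.

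Since $\mu\in S_N$, the word $w$ is even. So $T^q$ is a translation $x\mapsto x+s$ on $I_w$. We have $s\ne0$, because otherwise every point of $I_w$ would have itinerary $www\cdots$ and $u$ would not branch. The interval $I_{w^j}$ consists of the $x$ for which $x,x+s,\dots,x+(j-1)s$ all lie in $I_w$. Hence
$$m(w^j)=m(w)-(j-1)|s|\qquad(1\le j\le k).$$
In particular, $|s|=m(w)-m(ww)$. This is the sum of $m$ over the words of $L_N$ that begin with $w$ but not with $ww$. Being nonzero, it is at least $\eta$.

Every block of at most $q$ consecutive letters of $u$ appears in $ww$. So a period of $ww$ smaller than $q$ would also be a period of $u$. Thus $ww$ has least period $q$, and (c) gives
$$0<m(w^k)=m(ww)-(k-2)|s|\le\frac1q-(k-2)\eta.$$
It follows that
$$M\le(k+1)q<\frac1\eta+3q\le\Bigl(2n^2+\frac32\Bigr)N<M,$$
a contradiction. ∎

**Lemma 6.** If $Q$ is a good $M$-cell, then $\operatorname{vol}(Q\setminus S_{2nM})\ge(13n^4)^{-d}\operatorname{vol}Q$.

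*Proof.* We may assume $\operatorname{vol}Q>0$. By Lemma 4(2), the graph of $Q$ has a cycle $\gamma=(e_0,\dots,e_{q-1})$ that spells an odd word $w$, with $q\le nM$. Put $g=(4n/N)\gamma$. Then $|g|\le12n^4$. By (2), it suffices to show that $ww$ occurs for every $\mu=H_g(\lambda)$ with $\lambda\in Q$.

An *exit* is an edge that starts at a vertex of $\gamma$ but does not belong to $\gamma$. Every vertex of the graph has an outgoing edge, so by (a) there are at most $\#L_M-\#L_{M-1}\le n-1$ exits. Each exit $e$ starts at a branching vertex $u$. Since $Q$ is good, (c) gives $m_\lambda(e)\le m_\lambda(u)<2/N$.

The exits thus have total $m_\lambda$-weight less than $2n/N$. The flow $g$ vanishes on exits and equals $4n/N$ on $e_0$. So (2) gives
$$m_\mu(e_0)>2\sum_{e\text{ exit}}m_\mu(e).\tag{3}$$

Now work with $T=T_\mu$. For all but finitely many $x\in I_{e_0}$, the points $x,Tx,\dots,T^{2q-1}x$ lie in intervals $I_e$, $e\in L_M$, whose indices form a path in the graph. If this path first leaves $\gamma$ at time $j$, through the exit $e$, then $x\in T^{-j}I_e$. This set has measure $m_\mu(e)$.

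Since $\gamma$ has no repeated vertex, $e$ determines $j$ modulo $q$. So each exit allows at most two values of $j$. By (3), there is an $x$ whose path stays on $\gamma$ for all $2q$ steps. Its itinerary begins with $ww$. ∎

## 5. Proof of Theorem 2

**Part 1.** Put $K=6n^3$ and $c=(26n^4)^{-d}$. Then $2nM=KN$ and $\delta=c/\log K$. By Lemmas 5 and 6, at least a proportion $c$ of each $N$-cell in $S_N$ lies outside $S_{KN}$. Hence
$$\operatorname{vol}S_{KN}\le(1-c)\operatorname{vol}S_N .$$
Iterating gives
$$\operatorname{vol}S_N\le(1-c)^{\lfloor\log N/\log K\rfloor}\le2N^{-\delta},\tag{4}$$
which proves part 1.

**Part 2.** On $I_a$ we have $Tx=\pm x+b_a(\lambda)$, where $b_a$ is a linear form with integer coefficients of absolute value at most $2$. The endpoints of $I_a$ are linear forms with coefficients $0$ or $1$. For $u\in A^N$ we can therefore write
$$I_u(\lambda)=\bigcap_{0\le i<N}\bigl(\alpha_i(\lambda),\beta_i(\lambda)\bigr).$$
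Here $\alpha_i,\beta_i$ are linear forms determined by $u$, with integer coefficients of absolute value less than $2N$.

The word $u$ occurs exactly when all the differences $\beta_j(\lambda)-\alpha_i(\lambda)$ are positive. So $L_N(\lambda)$ is locally constant off the hyperplanes
$$z\cdot\lambda=0,\qquad z\in\mathbb Z^n\setminus\{0\},\quad\max_a|z_a|<4N.$$
There are at most $(8N)^n$ of these, and they include the hyperplanes bounding $\Delta$.

Tile the affine hull of $\Delta$ by cubes of side $r<1$, and consider the cubes that meet $Z$. Each hyperplane meets $O(r^{1-d})$ of them. A cube that meets $Z$ and none of the hyperplanes lies in a single $N$-cell, and hence in $S_N$. By (4), the number of cubes meeting $Z$ is
$$O\bigl(N^nr^{1-d}+N^{-\delta}r^{-d}\bigr),$$
with a constant depending only on $n$.

Take $N=\lceil r^{-1/(n+1)}\rceil$. Since $\delta\le1$, the count is $O(r^{-d+\delta/(n+1)})$. So $Z$ has upper box dimension at most $d-\delta/(n+1)$. Finally, $(n+1)\log(6n^3)\le 26n^4$, and therefore
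$$\frac{\delta}{n+1}\ge(26n^4)^{-n}\ge(3n)^{-4n}.\qquad∎$$

## 6. Proof of Theorem 1

**Upper bound.** For each of the finitely many pairs $(\pi,F)$, the minimal parameters lie in $Z$. Hausdorff dimension is at most upper box dimension. So Theorem 2 gives
$$\dim_HMF_n\le n-1-(3n)^{-4n}<n-1.$$

**Lower bound.** There is nothing to prove for $n=2$, so let $n\ge3$. We follow [ST] and use Keane's theorem [Ke]: for an exchange of half-open intervals without flips, with irreducible permutation and rationally independent lengths, every forward and every backward orbit is dense.

Let $R$ be such an exchange of $n-1$ intervals of $[0,\ell)$, with a fixed irreducible permutation and lengths $\lambda_1,\dots,\lambda_{n-1}$. Let $I_1,\dots,I_{n-1}$ be the interiors of its intervals. Append the interval $I_n=(\ell,\ell+\lambda_{n-1})$. Define $T$ to equal $R$ on $I_1,\dots,I_{n-2}$, to flip $I_{n-1}$ onto $I_n$, and to flip $I_n$ onto $R(I_{n-1})$.

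The two flips cancel, so the first return map of $T$ to $(0,\ell)$ agrees with $R$ wherever it is defined. A $T$-orbit that continues indefinitely therefore contains a forward or backward $R$-orbit. It is dense in $(0,\ell)$, and hence also in $I_n=TI_{n-1}$. Thus $T$ is minimal.

After normalization, these examples fill almost all of the $(n-2)$-dimensional simplex $\{\lambda\in\Delta:\lambda_n=\lambda_{n-1}\}$. So $\dim_HMF_n\ge n-2$. ∎

One may take the permutation of $R$ to be a cyclic shift. Then $R$ is an irrational rotation, and even Keane's theorem is unnecessary. Taking the order-reversing permutation instead gives examples in which all $n-1$ breakpoints are true discontinuities.
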